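# Global F-regularity of Schubert and Richardson varieties in spaces of quasi-maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauritzen, Raben-Pedersen and Thomsen proved that Schubert varieties in $G/P$ are globally $F$-regular. We extend this theorem from points of $G/P$ to rational curves of any degree. In every positive characteristic, each Schubert or Richardson variety in Drinfeld's space of quasi-maps $\mathbb P^1\to G/P$ has a bijective normalization, and this normalization is globally $F$-regular. The simplicity theorem for local cohomology $\mathcal D$-modules extends as well. In characteristic zero the normalizations are log Fano.

## 1. Introduction

### The varieties

The field $k$ is algebraically closed, and varieties are irreducible. Let $G$ be simply connected and semisimple, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$, Weyl group $W$, and longest element $w_0$. Let $X=G/P$, where $P\supset B$ is a reduced parabolic subgroup. The cells $C_u=BuP/P$ and $C^v=B^-vP/P$ have closures $X_u$ and $X^v$.

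Let $V_i$ be the Weyl module of fundamental highest weight $\varpi_i$, with highest weight vector $v_i$. Then $X\subset\prod_{i\in I}\mathbb P(V_i)$, where $I$ indexes the simple roots outside the Levi subgroup of $P$.

For $d\in\mathbb N^I$, let $M_d$ be the space of morphisms $\mathbb P^1\to X$ of multidegree $d$. Such a morphism is a tuple $f=(f_i)$ of $V_i$-valued polynomials of degree $\le d_i$, each taken up to a scalar and vanishing nowhere on $\mathbb P^1$. Here $f_i(\infty)$ means the coefficient of $z^{d_i}$. Thus $M_d$ is locally closed in
$$\mathbf P_d=\prod_{i\in I}\mathbb P\big(V_i\otimes k[z]_{\le d_i}\big).$$
Its closure is Drinfeld's space of *quasi-maps* [FM]. A quasi-map is obtained from a morphism $f'$ of degree $\le d$ by multiplying each $f'_i$ by a binary form. The zeros of these forms are its *defects*.

Put
$$R^\circ=R_d^\circ(u,v)=\{f\in M_d: f(0)\in C_u,\ f(\infty)\in C^v\},$$
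and assume that this set is nonempty. Let $R=R_d(u,v)$ be its closure in $\mathbf P_d$, and let $\widetilde R$ be the normalization of $R$.

For $d=0$ we get the Richardson variety $R=\widetilde R=X_u\cap X^v$, which is $X_u$ if $v=e$. For general $d$ we get the Richardson varieties of the semi-infinite flag manifold. They include the whole quasi-map space and the compactified zastava spaces.

In characteristic $p$, a pair $(Y,\Delta)$ with $Y$ normal and projective is *globally $F$-regular* if, for every effective divisor $E$, the map
$$\mathcal O_Y\to F^e_*\mathcal O_Y(\lceil (p^e-1)\Delta\rceil+E)$$
splits for some $e>0$ [SS]. For $\Delta=0$ this is equivalent to the definition by section rings used in [LRT]; see [Sm, Theorem 3.10].

### Previous results

For $d=0$, global $F$-regularity is due to Lauritzen, Raben-Pedersen and Thomsen [LRT] for Schubert varieties, and to Kumar and Schwede [KS] for Richardson varieties. There are extensions to Kac–Moody and affine flag varieties [KS, Ca, CL] and to large Schubert varieties [BT]. Larson [La] proved that multiplicity-free subvarieties of $G/P$ are $F$-rational.

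For arbitrary $d$, the best results I know are the following.

- Over $\mathbb C$, Braverman and Finkelberg [BF] proved that the space of quasi-maps to $G/B$ is normal, with rational singularities in simply laced type. Kato [Ka2] proved rational singularities for its Schubert varieties in all types.
- For $p\ne2$, Kato [Ka1, Theorem B] constructed Frobenius split, hence weakly normal, models of the semi-infinite Richardson varieties. He proved that they are irreducible and normal in characteristic $0$ and for $p\gg0$.
- For Grassmannians, more is known from toric degenerations [SoS], and Ito [It] proved that the Quot scheme compactification is log Fano.

### New results

**Theorem A.** *Let $k$ have any characteristic $p>0$, and let $G,P,d,u,v$ be arbitrary.*

1. *$R^\circ$ is smooth and irreducible, and $\widetilde R\to R$ is bijective.*
2. *$\widetilde R$ is globally $F$-regular.*
3. *Suppose $P=B$. Then $\partial=\widetilde R\setminus R^\circ$ is a reduced anticanonical divisor and is the support of an ample Cartier divisor. The pair $(\widetilde R,\Delta)$ is globally $F$-regular for every $\mathbb Q$-divisor $\Delta$ supported on $\partial$ with coefficients in $[0,1)$.*

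The main theorem of [LRT] is the case $d=0$, $v=e$ of (2). To my knowledge, for general $G$ statement (2) is new even for the whole quasi-map space and $p\gg0$. For $p=2$, so is the Frobenius splitting.

By (1), $\widetilde R$ is the weak normalization of $R$. I do not claim that $R$ itself is normal in small characteristic. This causes no loss in the application to $\mathcal D$-modules.

**Corollary B.** *In every characteristic $p>0$:*

1. *$\widetilde R$ is strongly $F$-regular and Cohen–Macaulay, and its nef line bundles have no higher cohomology.*
2. *Let $c$ be the codimension of $R$ in $\mathbf P_d$. Then $\mathcal H^j_R(\mathcal O_{\mathbf P_d})=0$ for $j\ne c$, and $\mathcal H^c_R(\mathcal O_{\mathbf P_d})$ is a simple $\mathcal D$-module.*

**Corollary C.** *Over $\mathbb C$, the variety $\widetilde R$ is log Fano. Laumon's spaces of complete flags of subsheaves of $\mathcal O_{\mathbb P^1}^{\,n}$ are Mori dream spaces.*

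Section 8 also sharpens the theorem of [LRT] in degree zero, by determining the optimal Frobenius exponent for each linear system.

### Method

Kato's splitting is compatible with the Schubert conditions at $0$ and $\infty$. As he points out, the complement of that boundary can still be singular, because defects occur at other points of $\mathbb P^1$.

We construct a splitting directly, independently of [Ka1], and show that it is also compatible with the entire defect locus. The complement of this larger boundary is smooth and affine, and this forces global $F$-regularity.

The splitting comes from the volume form on the space of monopoles, found over $\mathbb C$ in [FKMM] and used in [BF]. We prove its properties in all characteristics. Sections 2–4 hold over any algebraically closed field.

## 2. Irreducibility and bijectivity of the normalization

We use the following standard facts.

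- Schubert varieties are normal [BK].
- A $G$-equivariant morphism to $X$ is a Zariski locally trivial fibration.
- $M_d$ is smooth, because $T_X$ is globally generated. If $P=B$, it has dimension $\dim X+2|d|$, where $|d|=\sum d_i$.
- The stacks of genus zero stable maps to $X$ or to $\mathbb P^1\times X$ are smooth and proper over $\mathbb Z$, with projective coarse spaces. Maps with irreducible source are dense in each fibre [FP, AO]. These stacks are irreducible over $\mathbb C$ [KP], hence over $k$.

We write $\overline M_{0,n}$ for the coarse spaces over $k$. They are normal varieties. In particular $M_d$ is irreducible.

**Lemma 2.1.** *Let $Y$ be a $B$-variety and $\epsilon:Y\to X$ an equivariant morphism with $\epsilon^{-1}(X^v)\neq\emptyset$.*

1. *$\epsilon^{-1}(X^v)$ is irreducible, of the same codimension as $X^v$. For each nonempty $B$-stable open $Y'\subset Y$, the set $Y'\cap\epsilon^{-1}(C^v)$ is dense in it.*
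2. *If $Y$ is normal, so is $\epsilon^{-1}(X^v)$. If $Y$ is smooth, then $\epsilon^{-1}(X^v)$ is smooth at all points lying over smooth points of $X^v$.*

*Proof.* The map $m:G\times^BY\to X$, $[g,y]\mapsto g\epsilon(y)$, is a locally trivial fibration. Its fibre is irreducible, and is normal or smooth if $Y$ is. The open subset $U^-\times Y$ of $G\times^BY$ meets $m^{-1}(X^v)$ in $U^-\times\epsilon^{-1}(X^v)$. This gives everything except density.

The open set $G\times^BY'$ surjects onto $X$. So its intersection with $m^{-1}(C^v)$ is dense in the irreducible variety $m^{-1}(X^v)$. Now intersect with $U^-\times Y$. ∎

**Proof of Theorem A(1).** Let $\mathfrak M$ be the fibre over $(0,\infty)$ of
$$\overline M_{0,2}(\mathbb P^1\times X,(1,d))\to\mathbb P^1\times\mathbb P^1.$$
By $PGL_2$-equivariance this map is locally trivial off the diagonal. So $\mathfrak M$ is a normal projective variety, with $M_d$ as a dense open subset.

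Apply Lemma 2.1 to $\mathrm{ev}_\infty$ on $Y=\mathrm{ev}_0^{-1}(X_u)\subset\mathfrak M$, and also on its smooth open subset $Y'=M_d\cap\mathrm{ev}_0^{-1}(C_u)$. It shows that
$$\mathfrak M(u,v)=\mathrm{ev}_0^{-1}(X_u)\cap\mathrm{ev}_\infty^{-1}(X^v)$$
is a normal variety, with $R^\circ$ as a smooth dense open subset. For later use, it also shows that
$$R_d^\circ(u',v')\neq\emptyset\quad\text{whenever }u'\ge u,\ v'\le v. \tag{2.1}$$

A point of $\mathfrak M$ consists of the graph of a morphism $f'$, with trees of degrees $\gamma_x$ attached over finitely many $x\in\mathbb P^1$. Givental's contraction [Gi] sends it to the quasi-map $f'$ with defect $\gamma_x$ at $x$.

This contraction is a morphism $\mathfrak M\to\mathbf P_d$ in every characteristic. Indeed, consider a family over a discrete valuation ring with generic point in $M_d$. Pushing forward general hyperplane sections to $\mathbb P^1$ shows that its limit in $\mathbf P_d$ is the stated quasi-map. So the closure of the graph of $M_d\to\mathbf P_d$ maps bijectively and birationally to $\mathfrak M$, and Zariski's main theorem applies.

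We obtain surjections $\mathfrak M(u,v)\to\widetilde R\to R$. It suffices to show that the composite has connected fibres; compare [BCMP, Ka1]. The fibre over $(f',(\gamma_x))$ is the image, under gluing, of a product with one factor for each $x$ with $\gamma_x\ne0$. That factor is the fibre of $\mathrm{ev}_1:Y_x\to X$ over $f'(x)$, where
$$Y_0=\mathrm{ev}_2^{-1}(X_u)\subset\overline M_{0,2}(X,\gamma_0),\qquad Y_\infty=\mathrm{ev}_2^{-1}(X^v)\subset\overline M_{0,2}(X,\gamma_\infty),$$
and $Y_x=\overline M_{0,1}(X,\gamma_x)$ for all other $x$.

Each $Y_x$ is an irreducible projective variety, and $\mathrm{ev}_1$ is equivariant for $B$ or $B^-$. Its image is therefore a Schubert variety or an opposite one, and is normal. Over the open cell of the image the map is a product, so its fibres there are irreducible. The finite part of its Stein factorization is thus generically purely inseparable over a normal base, hence bijective. So all fibres are connected. ∎

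## 3. An equation for the defect locus

Until §6.3 we assume $P=B$. Write $M=M_d$, and let $Q$ be the normalization of its closure in $\mathbf P_d$. Then $M$ is open in $Q$. The next lemma is a characteristic-free form of the boundary equation of [BFG, BF].

**Lemma 3.1.** *There is a line bundle $\Theta$ on $Q$ with a section $\sigma$ whose nonvanishing locus is $M$.*

*Proof.* On $\mathbb P^1\times Q$ put $\mathcal L_i=\mathcal O(d_i)\boxtimes\mathcal O_i(1)$, so that $f_i$ is a map $\mathcal L_i^{-1}\to V_i\otimes\mathcal O$. For a weight $\mu=\sum m_i\varpi_i$, put $\mathcal N_\mu=\bigotimes\mathcal L_i^{-m_i}$.

Choose in each $V_i$ a complete $B$-stable flag starting with $kv_i$, and call its weights $\mu_{ij}$. The universal morphism $\mathbb P^1\times M\to G/B$ gives a filtration of $V_i\otimes\mathcal O$ with quotients $\mathcal N_{\mu_{ij}}$. Taking determinants of cohomology gives a trivialization $\sigma$, over $M$, of
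$$\Theta=\bigotimes_{i,j}\det R\mathrm{pr}_{Q*}\mathcal N_{\mu_{ij}}.$$

Let $\operatorname{Spec}A\to Q$ be a morphism from a discrete valuation ring that sends the generic point into $M$. Extend the generic filtrations to filtrations by saturated subsheaves on the regular surface $\mathbb P^1_A$. The quotients are torsion-free of rank one. They agree with $\mathcal N_{\mu_{ij}}$ away from the finitely many zeros of the $f_i$. Hence they have the form $\mathcal I_{ij}\mathcal N_{\mu_{ij}}$, with $\mathcal I_{ij}$ an ideal of finite colength. Multiplicativity of the determinant gives
$$\operatorname{ord}_A\sigma=\sum_{i,j}\operatorname{length}_A(\mathcal O/\mathcal I_{ij})\ge0.$$
Since $Q$ is normal, $\sigma$ is regular.

If this order is zero, all the quotients are line bundles. Then each $\mathcal L_i^{-1}\subset V_i\otimes\mathcal O$ is a subbundle, and the closed point maps into $M$. Every closed point of $Q\setminus M$ is the centre of such an arc, so $\sigma$ vanishes there. ∎

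Let $p_{w,i}$ be the coordinate on $V_i$ corresponding to the extremal weight $w\varpi_i$. On $X_u$ the product $\prod_ip_{u,i}$ is nonzero exactly on $C_u$. On $X^v$ the product $\prod_i p_{v,i}$ is nonzero exactly on $C^v$. For $N\gg0$,
$$\sigma\cdot\prod_i\big(p_{u,i}(f_i(0))\,p_{v,i}(f_i(\infty))\big)^N$$
is a section of an ample line bundle on $Q$. On the closure of $R^\circ$ in $Q$, its nonvanishing locus is $R^\circ$. That closure has normalization $\widetilde R$, so we obtain the following.

**Corollary 3.2.** *$R^\circ$ is affine, and $\partial$ is the support of an ample effective Cartier divisor on $\widetilde R$.*

## 4. A volume form

### 4.1. Vector fields on the flag variety

Let $D_i=X^{s_i}=\{p_{e,i}=0\}$ and $D=\sum D_i$. Let $y_i(t)$ be the root subgroup of $-\alpha_i$. The rational function $x_i=p_{s_i,i}/p_{e,i}$ satisfies
$$x_i(n\cdot\xi)=\chi_i(n)+x_i(\xi)\qquad(n\in U^-,\ \xi\in C^e)$$
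for an additive character $\chi_i$ of $U^-$. We normalize so that $\chi_i(y_i(t))=t$.

Let $X^\circ$ be the union of the cells $C^w$ with $\ell(w)\le2$. It is open, and its complement has codimension at least $3$.

**Lemma 4.1.** *On $X^\circ$ the divisor $D$ has simple normal crossings, and there is an exact sequence*
$$0\to\mathfrak u^-\otimes\mathcal O\to T_X(-\log D)\xrightarrow{\ \theta\ }\bigoplus_i\mathcal O_{D_i}\to0,\qquad \theta_i(\zeta)=\frac{\zeta(x_i)}{x_i}\Big|_{D_i}.$$

*Proof.* Let $g_i(a)$ be the image of $\begin{pmatrix}a&-1\\1&0\end{pmatrix}$ in the $i$-th root $SL_2$. For $a\ne0$ it lies in $y_i(1/a)\,\alpha_i^\vee(a)\,U_{\alpha_i}$. For $w=s_js_i$ with $i\ne j$, the map
$$(n,a,b)\mapsto n\,g_j(a)g_i(b)B,\qquad n\in U^-\cap wU^-w^{-1},$$
is an isomorphism onto the open neighbourhood $wC^e$ of $C^w$.

Write $g_i(b)v_i=bv_i+v_i'$, with $v_i'$ of weight $\varpi_i-\alpha_i$. The vector $v_i'$ is fixed by $U_{\alpha_j}$, and its $\alpha_j^\vee$-weight is $m=-\langle\alpha_i,\alpha_j^\vee\rangle$. So $g_j(a)v_i'=a^mv_i'+(\text{lower weights})$. Also $g_j(a)$ fixes $v_i$, and $g_i(b)$ fixes $v_j$. In this chart we therefore have
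$$D_j=\{a=0\},\quad D_i=\{b=0\},\quad x_j=\frac1a+\chi_j(n),\quad x_i=\frac{a^m}{b}+\chi_i(n),$$
and no other component of $D$ occurs.

For a logarithmic vector field $\zeta$ with $\zeta(a)=a\zeta_a$ and $\zeta(b)=b\zeta_b$, these formulas give
$$\theta_j(\zeta)=-\zeta_a|_{a=0},\qquad\theta_i(\zeta)=(m\zeta_a-\zeta_b)|_{b=0}.$$
The chart for $w=s_j$ is the same with $b$ omitted. Thus $\theta$ is regular and surjective. Its kernel is locally free, and the determinant of $\ker\theta\to T_X$ has divisor $2D$.

A vector field $\zeta\in\mathfrak u^-$ is logarithmic and $\zeta(x_i)$ is constant. So $\mathfrak u^-\otimes\mathcal O$ maps into $\ker\theta$. The determinant of $\mathfrak u^-\otimes\mathcal O\to T_X$ is a section of $\omega_X^{-1}=\mathcal O(2D)$ that vanishes only on $D$. Its divisor is $2D$, since the $D_i$ form a basis of $\operatorname{Pic}X$. Hence $\mathfrak u^-\otimes\mathcal O=\ker\theta$. ∎

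### 4.2. Based maps

Let $Z=\{f\in M:f(\infty)=B\}$, a smooth variety of dimension $2|d|$. For $f\in Z$, normalize $f_i(\infty)=v_i$ and put
$$A_i(z)=p_{e,i}(f_i(z)),\qquad N_i(z)=p_{s_i,i}(f_i(z)).$$
Then $A_i$ is monic of degree $d_i$, and $\deg N_i<d_i$. These polynomials define a morphism $\pi:Z\to\mathbb A^{2|d|}$.

Where the roots of the $A_i$ are distinct, write
$$\frac{N_i}{A_i}=\sum_{r=1}^{d_i}\frac{c_{ir}}{z-t_{ir}}.$$
The $t_{ir}$ and $c_{ir}$ are étale coordinates on this open part of $\mathbb A^{2|d|}$. The expression
$$\eta=\bigwedge_{i,r}\Big(dt_{ir}\wedge\frac{dc_{ir}}{c_{ir}}\Big)$$
does not depend on the ordering of the roots. So it is a rational top form on $\mathbb A^{2|d|}$.

**Proposition 4.2.** *The map $\pi$ is birational, and $\pi^*\eta$ is regular and nowhere zero on $Z$.*

*Proof.* Let $Z'\subset Z$ be the open set of maps with image in $X^\circ$. The evaluation $\mathbb P^1\times M\to X$ is smooth, so the maps that meet $X\setminus X^\circ$ have codimension at least $2$ in $M$. This locus is $U^-$-stable, and $U^-\times Z$ is open in $M$. Hence $Z\setminus Z'$ has codimension at least $2$ in $Z$.

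Put $\mathcal T=T_X/(\mathfrak u^-\otimes\mathcal O)$. Lemma 4.1 gives an exact sequence on $X^\circ$:
$$0\to\bigoplus\mathcal O_{D_i}\to\mathcal T\to\bigoplus\mathcal O_{D_i}(D_i)\to0.$$
Let $f\in Z'$. Its image is not contained in $D$, so this sequence and the presentation of $\mathcal T$ remain exact under $f^*$. Since $\mathcal O_{\mathbb P^1}(-1)$ has no cohomology,
$$T_fZ=H^0(f^*T_X(-\infty))=H^0(f^*\mathcal T).$$
We obtain
$$0\to\bigoplus_ik[z]/(A_i)\to T_fZ\to\bigoplus_iA_i^{-1}k[z]/k[z]\to0. \tag{4.1}$$

The construction works in families, so (4.1) is an exact sequence of vector bundles on $Z'$. Its outer terms are dual under the pairing $(g,h)\mapsto\sum_{x\in\mathbb A^1}\operatorname{res}_x(gh\,dz)$. This gives a nowhere zero top form on $Z'$. By the codimension estimate, it extends to a nowhere zero top form on $Z$. We now identify this form.

The second map in (4.1) sends a tangent vector $\delta f$ to $(\delta A_i/A_i)_i$. Thus $f\mapsto(A_i)$ is smooth on $Z'$, and the set $Z''\subset Z'$ where all $|d|$ roots are distinct is dense. For $f\in Z''$, the curve crosses $D_i$ transversally at $f(t_{ir})\in C^{s_i}$. Hence $c_{ir}\neq0$. We have
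$$\frac{\delta A_i}{A_i}=-\sum_r\frac{\delta t_{ir}}{z-t_{ir}}.$$
If all $\delta A_i$ vanish, then $\delta f$ comes from the first term of (4.1). By the formula for $\theta_i$, the value of the corresponding element at $t_{ir}$ is
$$(\delta N_i/N_i)(t_{ir})=\delta c_{ir}/c_{ir}.$$
Pairing with $1/(z-t_{ir})$ is evaluation at $t_{ir}$. Therefore the form we constructed is $\pm\pi^*\eta$, and $\pi$ is étale on $Z''$.

It remains to show that $\pi$ is injective on $Z''$. Suppose $\pi(f)=\pi(\hat f)$. Write $f(z)=n(z)B$ and $\hat f(z)=\hat n(z)B$ with $n,\hat n\in U^-(k(z))$. Near $t_{ir}$, the chart for $s_i$ gives
$$n=n_0\,y_i(1/a),\qquad \hat n=\hat n_0\,y_i(1/\hat a),$$
with $n_0$ and $\hat n_0$ regular. Since $x_i\circ f=x_i\circ\hat f$, the function $1/\hat a-1/a$ is regular there. So $\hat nn^{-1}$ is a morphism $\mathbb P^1\to U^-$, and it equals $1$ at $\infty$. Hence $f=\hat f$. ∎

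We now write $\eta$ for $\pi^*\eta$. It is $T$-invariant, because $T$ fixes the $t_{ir}$ and rescales the $c_{ir}$. It is also $U$-invariant: the ratio $g^*\eta/\eta$ is a unit on $U\times Z$, and so does not depend on the point $g$ of the affine space $U$. As $M=G\times^BZ$, the form $\eta$ trivializes the relative canonical bundle of $\mathrm{ev}_\infty$.

### 4.3. Poles and residues

Let $dn$ be an invariant volume form on $U^-=C^e$. Its divisor on $X$ is $-2D$. On the open set $U^-\times Z\subset M$, define
$$\Omega_d=\frac{dn\wedge\eta}{\prod_ih_i},\qquad h_i=\frac{p_{w_0,i}(f_i(0))}{p_{e,i}(f_i(\infty))}.$$
Let $D^+=w_0D$ be the sum of the Schubert divisors. By §4.2, the divisor of $dn\wedge\eta$ on $M$ is $-2\,\mathrm{ev}_\infty^*D$. Hence
$$\operatorname{div}(\Omega_d)|_M=-\mathrm{ev}_0^*D^+-\mathrm{ev}_\infty^*D. \tag{4.2}$$

Write $\mathbf e_i$ for the $i$-th unit vector in $\mathbb N^I$.

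**Proposition 4.3.** *Let $E$ be a component of $Q\setminus M$. Then $\Omega_d$ has a simple pole along $E$. For some $i$, the divisor $E$ is birational to $M_{d-\mathbf e_i}\times\mathbb A^1$ in such a way that*
$$\operatorname{Res}_E\Omega_d=\pm\,\Omega_{d-\mathbf e_i}\wedge\frac{dt}{t}.$$

*Proof.* By Lemma 3.1, $E$ is a divisor. The quasi-maps of total defect $\gamma$ lie in the image of $M_{d-\gamma}\times\prod_j\mathbb P^{\gamma_j}$, which has dimension $\dim M-|\gamma|$. So for some $i$, the image of $E$ in $\mathbf P_d$ is the closure of the image of
$$\iota:M_{d-\mathbf e_i}\times\mathbb A^1\to\mathbf P_d,$$
where $\iota(f',t)$ multiplies $f'_i$ by $z-t$.

Consider the birational map $\Pi=\mathrm{id}\times\pi$ from $M\supset U^-\times Z$ to $U^-\times\mathbb A^{2|d|}$. The same formulas define it on all quasi-maps with $\prod_jp_{e,j}(f_j(\infty))\ne0$. In particular it is defined at the generic point of $E$.

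The point $\Pi\iota(f',t)$ is obtained from the data of $f'$ by multiplying $A_i$ and $N_i$ by $z-t$. Apply Proposition 4.2 in degree $d-\mathbf e_i$. It shows that $\Pi\iota$ is birational onto the divisor $H$ where $A_i$ and $N_i$ have a common root; one recovers $t$ from their greatest common divisor.

The discrete valuation ring of $E$ therefore dominates that of $H$ inside the same function field. So the two rings are equal. Consequently $E$, $H$ and $M_{d-\mathbf e_i}\times\mathbb A^1$ have the same function field.

In the étale coordinates of §4.2, $H$ is given near its generic point by the vanishing of one $c_{ir}$. On $H$ we have $t_{ir}=t$, and the remaining coordinates are those of $f'$. Finally,
$$h_i(\iota(f',t))=-t\,h_i(f'),\qquad h_j(\iota(f',t))=h_j(f')\quad(j\ne i).$$
Both assertions now follow from the definition of $\Omega_d$. ∎

By (4.2) and Proposition 4.3,
$$\operatorname{div}\Omega_d=-\partial Q, \tag{4.3}$$
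where $\partial Q$ is the reduced divisor $Q\setminus R^\circ_d(w_0,e)$.

## 5. Frobenius splitting

Now let $\operatorname{char}k=p>0$. We regard a splitting as a $p^{-1}$-linear endomorphism $\varphi$ of $\mathcal O$ with $\varphi(1)=1$. A closed subset is *compatible* if $\varphi$ preserves its ideal.

Let $\mathcal C$ be the Cartier operator on rational top forms, and let $E$ be a prime divisor on a normal variety. Then $\mathcal C$ preserves the forms that are regular along $E$, and those with at most a simple pole along $E$. On the latter it commutes with $\operatorname{Res}_E$. These facts follow from the coordinate formula for $\mathcal C$ [BK, §1.3].

For a nonzero rational top form $\Omega$, put
$$\varphi_\Omega(g)=\mathcal C(g\Omega)/\Omega.$$
This is the $p^{-1}$-linear map attached to the rational section $\Omega^{1-p}$ of $\omega^{1-p}$.

**Proposition 5.1.** *A nonzero scalar multiple of $\varphi_{\Omega_d}$ splits $Q$ compatibly with $\partial Q$.*

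*Proof.* By (4.3) and normality, $\varphi_{\Omega_d}$ preserves $\mathcal O_Q$ and the ideal of $\partial Q$. As $Q$ is projective, $\varphi_{\Omega_d}(1)$ is a constant $\lambda_d$. Thus $\mathcal C\Omega_d=\lambda_d\Omega_d$, and we must show that $\lambda_d\ne0$.

Suppose $d\neq0$. For $f\in M$, the limit of $f(sz)$ as $s\to0$ has a defect, so $Q\ne M$. Take residues along a component of $Q\setminus M$. Since $\mathcal C$ fixes $dt/t$, Proposition 4.3 gives $\lambda_d=\lambda_{d-\mathbf e_i}$ for some $i$. By induction, $\lambda_d=\lambda_0$.

For $d=0$, the $p^{-1}$-linear endomorphisms of $\mathcal O_{G/B}$ compatible with the anticanonical divisor $D+D^+$ form a one-dimensional space. This space contains $\varphi_{\Omega_0}\neq0$. It also contains a splitting, by [BK, Theorem 2.3.1]. So $\lambda_0\ne0$. ∎

**Corollary 5.2.** *Let $Y$ be the closure of $R^\circ$ in $Q$. Then $Y$ and $Y\setminus R^\circ$ are compatibly split.*

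*Proof.* Compatibility is preserved under unions, intersections and passage to components. It is also preserved under restriction to an open subset and under taking closures [BK, §§1.1–1.2].

A Bruhat interval of length two has two middle elements. So each Schubert variety of codimension at least $2$ is a component of the intersection of two larger Schubert varieties. The map $\mathrm{ev}_0:M\to X$ is locally trivial with irreducible fibres. Starting from $\mathrm{ev}_0^{-1}(D^+)$, descending induction shows that every $\mathrm{ev}_0^{-1}(X_{u'})$ is compatible in $M$. The same argument applies to every $\mathrm{ev}_\infty^{-1}(X^{v'})$.

Hence the closure $Y(u',v')$ in $Q$ of the intersection of these two sets is compatible. By Lemma 2.1, $Y=Y(u,v)$. Finally, $Y\setminus R^\circ$ is the union of $Y\cap(Q\setminus M)$ and of the $Y(u',v')$ with $u'\le u$, $v'\ge v$ and $(u',v')\ne(u,v)$. ∎

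## 6. Proof of Theorem A(2) and (3)

### 6.1. A criterion

The next lemma combines the standard extension of a splitting to the normalization [BK, Exercises 1.2.E] with a variant of [SS, Theorem 3.9].

**Lemma 6.1.** *Let $Y$ be a projective variety with a splitting $\varphi$. Let $Y^\circ\subset Y$ be a nonempty smooth affine open subset whose complement is compatible. Let $\widetilde Y$ be the normalization and $\partial=\widetilde Y\setminus Y^\circ$.*

*Then $\varphi$ splits $\widetilde Y$ compatibly with $\partial$. Moreover, $(\widetilde Y,\Delta)$ is globally $F$-regular whenever $0\le\Delta\le\tau\partial$ with $0\le\tau<1$.*

*Proof.* Extend $\varphi$ to the function field. Let $A$ be the ring of an affine open subset of $Y$, let $A'$ be its normalization, and let $J\subset A$ be the ideal of $Y\setminus Y^\circ$. Put
$$\mathfrak c=\{x:xA'\subset A\},\qquad J'=\{x:xA'\subset J\}.$$
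These are nonzero ideals of $A'$. They are $\varphi$-stable, because $\varphi(x)y=\varphi(xy^p)$.

For $x\in A'$ and $y\in\mathfrak c$, the same identity gives $\varphi(x)y\in\mathfrak c$. So $\varphi(x)$ is integral over $A$, and $\varphi$ splits $A'$. The ideal $J'$ is radical, being stable under a splitting. Since $\mathfrak cJ\subset J'\subset J$ and $Y^\circ$ is normal, its zero set is $\partial$. This proves the first assertion.

As $Y^\circ$ is affine, $\partial$ is a divisor. Compatibility, checked at the generic points of $\partial$, gives
$$\varphi^{e'}\big(\mathcal O((p^{e'}-1)\partial)\big)\subset\mathcal O\qquad\text{for all }e'. \tag{6.1}$$

Let $E$ be an effective divisor on $\widetilde Y$. Choose $0\ne g\in\mathcal O(Y^\circ)$ with $\operatorname{div}g\ge E$ on $Y^\circ$. The regular ring $\mathcal O(Y^\circ)$ is strongly $F$-regular. So for some $q=p^e$ it has a $q^{-1}$-linear endomorphism $\psi_0$ with $\psi_0(g)=1$.

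Put $\psi(x)=\psi_0(gx)$. Then $\psi(1)=1$, and $\psi$ maps $\mathcal O(E)$ into $\mathcal O$ over $Y^\circ$. By coherence, $\psi(\mathcal O(E))\subset\mathcal O(N\partial)$ for some $N$. Checking in codimension one, we get
$$\psi(\mathcal O(E+qm\partial))\subset\mathcal O((N+m)\partial)\qquad\text{for all }m\geq0.$$

Since $\tau<1$, we can choose $q'=p^{e'}$ so large that $m=\lceil q'\tau\rceil$ satisfies $N+m\le q'-1$. Then $\lceil(qq'-1)\Delta\rceil\le qm\partial$. By (6.1), the map $\varphi^{e'}\psi$ sends $\mathcal O(E+\lceil(qq'-1)\Delta\rceil)$ into $\mathcal O$, and it sends $1$ to $1$. This is the required splitting. ∎

Theorem A(1) and Corollaries 3.2 and 5.2 verify the hypotheses of Lemma 6.1 for $Y^\circ=R^\circ$. This proves (2) for $P=B$. It also proves all of (3) except the formula for the canonical class.

### 6.2. The canonical class

A splitting, viewed as a section of $\omega^{1-p}$, vanishes to order exactly $p-1$ along a compatible prime divisor of a normal variety. Indeed, compatibility gives order at least $p-1$, and being a splitting gives order at most $p-1$. So if the splitting is a scalar multiple of $\varphi_\Omega$, then $\Omega$ has a simple pole along that divisor.

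We claim that the splitting induced on $R^\circ_d(u,v)$ is a scalar multiple of $\varphi_{\Omega_{u,v}}$, for a regular and nowhere zero top form $\Omega_{u,v}$. For $(w_0,e)$ we take $\Omega_d$. We pass from $(w_0,e)$ to $(u,v)$ by a chain in which each step lowers the first entry, or raises the second, by a Bruhat cover. All the strata in this chain are nonempty, by (2.1).

Let $S$ and $S'$ be consecutive strata. A Schubert variety is smooth along its cells of codimension at most one. So Lemma 2.1 shows that $S\cup S'$ is smooth, with $S'$ a smooth divisor. This divisor is compatible. The form on $S$ therefore has a simple pole along $S'$. Its residue is nowhere zero and describes the induced splitting on $S'$. This proves the claim.

By Lemma 6.1, every component of $\partial$ is compatible. Hence
$$\operatorname{div}\Omega_{u,v}=-\partial\quad\text{on }\widetilde R. \tag{6.2}$$
This completes the proof of (3).

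### 6.3. Arbitrary parabolic subgroups

Let $P$ be arbitrary, put $K=k(R)$, and let $f:\mathbb P^1_K\to G/P$ be the generic morphism. The fibration $G/B\to G/P$ is Zariski locally trivial and proper. So $f$ lifts to a morphism $f':\mathbb P^1_K\to G/B$.

Let $d'$ be the degree of $f'$. Let $C_{u'}$ and $C^{v'}$ be the cells containing $f'(0)$ and $f'(\infty)$; they lie over $C_u$ and $C^v$. The projection $\mathbf P_{d'}\to\mathbf P_d$ induces a surjection
$$\rho:\widetilde R'=\widetilde R_{d'}(u',v')\to\widetilde R,$$
and $f'$ defines a rational section of $\rho$.

Pullback along this section maps $\rho_*\mathcal O_{\widetilde R'}$ onto a finite $\mathcal O_{\widetilde R}$-subalgebra of $K$. By normality this subalgebra is $\mathcal O_{\widetilde R}$. So $\mathcal O_{\widetilde R}\to\rho_*\mathcal O_{\widetilde R'}$ has a retraction.

Let $E$ be an effective Cartier divisor on $\widetilde R$. By the case $P=B$, for some $e$ there is a splitting of $\widetilde R'$ along $\rho^*E$. The composite
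$$F^e_*\mathcal O_{\widetilde R}(E)\to\rho_*F^e_*\mathcal O_{\widetilde R'}(\rho^*E)\to\rho_*\mathcal O_{\widetilde R'}\to\mathcal O_{\widetilde R}$$
sends $1$ to $1$. On a normal projective variety, every effective divisor is bounded above by an effective Cartier divisor. This proves (2) and completes the proof of Theorem A. ∎

## 7. The corollaries

**Proof of Corollary B.** Part (1) holds for every globally $F$-regular variety [Sm].

For (2), let $A=S/J$ be a local ring of $R$, where $S$ is the corresponding local ring of $\mathbf P_d$. We use two criteria.

- $H_J^{\dim S-j}(S)=0$ if and only if Frobenius is nilpotent on $H^j_{\mathfrak m}(A)$ [Ly].
- If $A$ is analytically irreducible and Frobenius is nilpotent on the tight closure of zero in $H^{\dim A}_{\mathfrak m}(A)$, then $H^c_J(S)$ is a simple $D_S$-module [Bl].

By Theorem A(1), the normalization $A'$ of $A$ is local, and $(A')^{p^e}\subset A$ for some $e$. So $A$ is analytically irreducible, and the $e$-th Frobenius on $H^j_{\mathfrak m}(A)$ factors through $H^j_{\mathfrak m}(A')$.

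The ring $A'$ is $F$-rational. Hence $H^j_{\mathfrak m}(A')=0$ for $j<\dim A$. In top degree, the tight closure of zero for $A$ maps into the tight closure of zero for $A'$, which vanishes. Both criteria apply, giving the vanishing and the simplicity of the stalks on $R$.

We conclude as in [LRT, §3]. The $\mathcal D$-module $\mathcal H^c_R(\mathcal O)$ has finite length, and modules of finite length have closed support. Since its stalks on $R$ are simple, a submodule and the corresponding quotient have disjoint closed supports with union $R$. As $R$ is irreducible, one of them is zero. ∎

**Proof of Corollary C.** First let $P=B$. The spaces $M_d$ and $R^\circ$ are defined over $\mathbb Z$. Closures, normalizations and divisors of rational forms commute with reduction modulo all but finitely many primes. So the successive residues of §6.2 also exist in characteristic zero, and (6.2) holds there.

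Let $H$ be the ample divisor of Corollary 3.2, and put $\Delta=\partial-\varepsilon H$ for a small rational $\varepsilon>0$. The coefficients of $\Delta$ lie in $(0,1)$, and
$$-(K_{\widetilde R}+\Delta)\sim_{\mathbb Q}\varepsilon H$$
is ample. By Theorem A(3), almost all reductions of $(\widetilde R,\Delta)$ are globally $F$-regular. The pair is therefore klt [HW], so $\widetilde R$ is log Fano.

For general $P$, the surjection $\rho$ of §6.3 exists in characteristic zero too. A normal projective image of a log Fano variety is log Fano [FG].

Finally, Laumon's space is a small projective resolution of $Q$ for $G=SL_n$ [Ku]. With the strict transform of $\Delta$, it is a klt pair whose anti-log-canonical divisor is nef and big. So it is log Fano, and hence a Mori dream space [BCHM, Corollary 1.3.2]. ∎

## 8. The optimal exponent in degree zero

The theorem of [LRT] says that a Schubert variety splits along any effective divisor for some unspecified power of Frobenius. The best power for a linear system can be read off from its class. Related thresholds for flag varieties are computed in [Smi] over $\mathbb C$ and in [Pa] in characteristic $p$. The proof uses the familiar reduction to Borel-stable divisors.

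Let $Y_1,\dots,Y_m$ be the Schubert divisors of $X_u\subset G/P$. They form a basis of its class group, because their complement is an affine space.

**Proposition 8.1.** *Let $A=\sum a_jY_j$ with $|A|\ne\emptyset$, and let $e\geq1$. The map $\mathcal O_{X_u}\to F^e_*\mathcal O_{X_u}(E)$ splits for every $E\in|A|$ if and only if $p^e>a_j$ for all $j$.*

*Proof.* The group $U$ acts on $H^0(\mathcal O(A))\subset k[C_u]$, and only constants are fixed. So every nonzero $U$-submodule contains $1$. In particular $A$ is effective. A splitting along $A$ forces $a_j<p^e$ at the generic point of $Y_j$. This proves necessity.

Conversely, suppose that $a_j<p^e$ for all $j$. The variety $X_u$ is split compatibly with $\sum Y_j$ [BK, §2.2]. By (6.1), some map $F^e_*\mathcal O(A)\to\mathcal O$ sends $1$ to $1$. The global sections killed by all maps $F^e_*\mathcal O(A)\to\mathcal O$ form a $U$-submodule. It does not contain $1$, so it is zero. Thus every nonzero section $g$ is sent to a nonzero constant by some such map. This gives a splitting along $A+\operatorname{div}g$. ∎

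## References

- [AO] D. Abramovich, F. Oort, *Stable maps and Hurwitz schemes in mixed characteristic*, Contemp. Math. 276 (2001).
- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [BCMP] A. Buch, P.-E. Chaput, L. Mihalcea, N. Perrin, *Finiteness of cominuscule quantum K-theory*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
- [BF] A. Braverman, M. Finkelberg, *Semi-infinite Schubert varieties and quantum K-theory of flag manifolds*, J. Amer. Math. Soc. 27 (2014).
- [BFG] A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, Progr. Math. 244 (2006).
- [BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.
- [Bl] M. Blickle, *The intersection homology D-module in finite characteristic*, Math. Ann. 328 (2004).
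- [BT] M. Brion, J. F. Thomsen, *F-regularity of large Schubert varieties*, Amer. J. Math. 128 (2006).
- [Ca] R. Cass, *Perverse $\mathbb F_p$-sheaves on the affine Grassmannian*, J. Reine Angew. Math. 785 (2022).
- [CL] R. Cass, J. Lourenço, *Mod p sheaves on Witt flags*, arXiv:2503.01796.
- [FG] O. Fujino, Y. Gongyo, *On canonical bundle formulas and subadjunctions*, Michigan Math. J. 61 (2012).
- [FKMM] M. Finkelberg, A. Kuznetsov, N. Markarian, I. Mirković, *A note on a symplectic structure on the space of G-monopoles*, Comm. Math. Phys. 201 (1999).
- [FM] M. Finkelberg, I. Mirković, *Semi-infinite flags I*, Amer. Math. Soc. Transl. (2) 194 (1999).
- [FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62 (1997).
- [Gi] A. Givental, *Equivariant Gromov–Witten invariants*, Int. Math. Res. Not. (1996).
- [HW] N. Hara, K.-i. Watanabe, *F-regular and F-pure rings vs. log terminal and log canonical singularities*, J. Algebraic Geom. 11 (2002).
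- [It] A. Ito, *On birational geometry of the space of parametrized rational curves in Grassmannians*, arXiv:1409.0219.
- [Ka1] S. Kato, *Frobenius splitting of Schubert varieties of semi-infinite flag manifolds*, Forum Math. Pi 9 (2021), e5.
- [Ka2] S. Kato, *Loop structure on equivariant K-theory of semi-infinite flag manifolds*, arXiv:1805.01718.
- [KP] B. Kim, R. Pandharipande, *The connectedness of the moduli space of maps to homogeneous spaces*, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001.
- [KS] S. Kumar, K. Schwede, *Richardson varieties have Kawamata log terminal singularities*, Int. Math. Res. Not. (2014).
- [Ku] A. Kuznetsov, *Laumon's resolution of Drinfeld's compactification is small*, Math. Res. Lett. 4 (1997).
- [La] M. Larson, *F-rationality of multiplicity-free subvarieties*, arXiv:2608.16999.
- [LRT] N. Lauritzen, U. Raben-Pedersen, J. F. Thomsen, *Global F-regularity of Schubert varieties with applications to D-modules*, J. Amer. Math. Soc. 19 (2006).
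- [Ly] G. Lyubeznik, *On the vanishing of local cohomology in characteristic p > 0*, Compos. Math. 142 (2006).
- [Pa] S. Pande, *A Frobenius version of Tian's alpha-invariant*, arXiv:2311.00989.
- [Sm] K. E. Smith, *Globally F-regular varieties: applications to vanishing theorems for quotients of Fano varieties*, Michigan Math. J. 48 (2000).
- [Smi] E. Smirnov, *Singularities of divisors on flag varieties via Hwang's product theorem*, arXiv:1609.07771.
- [SoS] F. Sottile, B. Sturmfels, *A sagbi basis for the quantum Grassmannian*, J. Pure Appl. Algebra 158 (2001).
- [SS] K. Schwede, K. E. Smith, *Globally F-regular and log Fano varieties*, Adv. Math. 224 (2010).
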